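\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Closed-form two-field inflation in Weyl-invariant Einstein-Cartan gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inflation in Weyl-invariant quadratic Einstein-Cartan gravity with a scalar field, keeping the mass of the Holst pseudoscalar arbitrary. The slow-roll number of $e$-folds is the integral of a one-form which does not contain the curvature-squared couplings. For one value of the axial-torsion coupling, and for all its values when either nonminimal coupling is large, this form integrates to an elementary function. The two-field power spectrum, tilt and non-Gaussianity then follow in closed form. We show that the fixed point found numerically at large Holst coupling is exactly the Starobinsky model. At finite pseudoscalar mass it opens into a line of $\alpha$-attractors, and the tensor-to-scalar ratio obeys sharp upper and lower bounds. A large coupling to the Ricci scalar, previously considered disfavored, can give $n_s\simeq0.972$ for any value of the coefficient of the Holst-squared term.
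\end{abstract}
\maketitle

\section{Introduction}

Measurements of the cosmic microwave background (CMB) are now precise enough to distinguish between plateau models of inflation. Planck found $n_s=0.9649\pm0.0042$~\cite{Planck}. Recent CMB data combined give $n_s=0.9682\pm0.0032$ and $r<0.034$~\cite{Balkenhol}, and the inclusion of DESI moves the tilt to $0.9728\pm0.0027$~\cite{SPT}. Formulations of gravity with an independent connection are a natural source of such models. In particular, the square of the Holst invariant supplies a pseudoscalar that can drive inflation~\cite{Salvio,He}.

The Weyl-invariant Einstein-Cartan (EC) theory of this pseudoscalar and a fundamental scalar was constructed in~\cite{KSZ1}. Gialamas and Tamvakis~\cite{GT} showed that it inflates at small field values when the pseudoscalar follows the minimum of its potential. They found numerically that, as the Holst coupling $\txi$ grows, the predictions freeze at a point of the $n_s$--$r$ plane. They left open both the origin of this point and the two-field regime, in which the coefficient $\delta$ of the Holst-squared term is large. The later studies known to us also follow a single field. The pseudoscalar is heavy in~\cite{KSZ2} and a massless spectator in~\cite{KS}, while the scalar is absent in~\cite{Karananas,Gialamas}.

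Here we treat both fields at arbitrary $\delta$. Our main result is a closed expression for the number of $e$-folds, Eq.~\eqref{eq:N}, valid on the whole field space, together with the observables~\eqref{eq:obs} and~\eqref{eq:ns} that follow from it. It is exact in slow roll when the axial-torsion coupling is $C=1/288$, and it is the limiting form for every $C$ when either nonminimal coupling is large. From it we obtain the sharp bounds~\eqref{eq:bounds} on $r$ and the $\delta$-dependent attractor~\eqref{eq:attr}.

The method has a precedent in flat field space, where the $e$-fold number of several quadratic fields is independent of their masses~\cite{Lyth,Kim}. Other soluble examples with nonminimal couplings are given in~\cite{White}. The single-field models that we meet as limits~\cite{Starobinsky,Accetta,KLR,Salvio,Ghilencea} are all known. What is new is the two-field solution that connects them.

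Section~\ref{sec:fw} fixes the action, and Sec.~\ref{sec:model} brings it to a convenient metric form. Section~\ref{sec:infl} contains the $e$-fold function, the observables and the analysis of the parameter space. We conclude in Sec.~\ref{sec:concl}. The Appendix adds $\cR\widetilde\cR$ mixing and further scalars. We set $M_P=1$.

\section{Framework}
\label{sec:fw}

The torsion splits into a vector $T_\mu$, an axial vector $\hat T_\mu$ and a tensor $\tau_{\mu\nu\rho}$. The last enters only quadratically, and its equation is solved by $\tau_{\mu\nu\rho}=0$. The Ricci scalar and the Holst invariant are then~\cite{KSZ1,GT}
\be
\cR=R+2D_\mu T^\mu-\frac23T^2+\frac1{24}\hat T^2\,,\qquad
\widetilde\cR=-D_\mu\hat T^\mu+\frac23T\cdot\hat T\,,
\label{eq:dec}
\ee
where $R$ and $D_\mu$ refer to the Levi-Civita connection. The Weyl-invariant action of~\cite{GT} is
\be
\mathcal S=\int\dd^4x\sqrt{-g}\left\{\frac\gamma4\cR^2+\frac\delta4\widetilde\cR^2+\frac{h^2}2\big(\xi\cR+\txi\widetilde\cR\big)-\frac12(\tilde D_\mu h)^2+Ch^2\hat T^2-\frac\lambda4h^4\right\},
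\label{eq:action}
\ee
with $\tilde D_\mu h=\partial_\mu h+T_\mu h/3$. We take $\gamma,\delta,\xi,\txi>0$ and $\lambda,C\ge0$.

We introduce auxiliary fields $F$ and $Z$ equal to the \emph{total} coefficients of the two curvature scalars. The Lagrangian becomes
\be
\frac F2\cR+\frac Z2\widetilde\cR-\frac12(\tilde D_\mu h)^2+Ch^2\hat T^2-V\,,\qquad
V=\frac{(F-\xi h^2)^2}{4\gamma}+\frac{(Z-\txi h^2)^2}{4\delta}+\frac\lambda4h^4\,.
\label{eq:aux}
\ee

\section{The model}
\label{sec:model}

We use the Weyl freedom to set $F=1$, which leads directly to the Einstein frame. Define\footnote{In the notation of~\cite{KSZ2}, $C=c_{aa}/2$ and $\kappa=144c_{aa}$. The kinetic functions printed in~\cite{GT} have $144C$ in place of $\kappa$. This only rescales $C$.}
\be
u=\frac{h^2}6\,,\qquad P=1+u\,,\qquad b=\frac{2Z}P\,,\qquad \kappa=288\,C\,,\qquad m(u)=\frac{1+\kappa u}{1+u}\,.
\ee
By~\eqref{eq:dec}, the terms of~\eqref{eq:aux} that contain torsion are, up to a divergence,
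\be
-\frac P3T^2-T\cdot\partial u+\frac Z3T\cdot\hat T+\frac12\hat T\cdot\partial Z+\frac{1+\kappa u}{48}\hat T^2\,.
\ee
They are stationary at $T_\mu=(Z\hat T_\mu-3\partial_\mu u)/(2P)$ and $\hat T_\mu=-6\,\partial_\mu b/(b^2+m)$, where they equal $\frac34(\partial u)^2/P-\frac34P(\partial b)^2/(b^2+m)$. The Lagrangian is therefore $R/2-G_{ab}\,\partial\varphi^a\!\cdot\partial\varphi^b/2-V$, with
\be
\dd\ell^2\equiv G_{ab}\,\dd\varphi^a\dd\varphi^b=\frac32\left[\frac{\dd u^2}{uP}+\frac{P\,\dd b^2}{b^2+m}\right].
\label{eq:metric}
\ee
The canonical scalar $H$ of~\cite{GT} is given by $u=\sinh^2(H/\sqrt6)$.

The advantage of this gauge is that $V$ is a \emph{quadratic polynomial} in $(u,Z)$. Its minimum is at
\be
u_0=\frac{\xi}{6(\xi^2+\lambda\gamma)}\,,\qquad Z_0=6\txi u_0\,,\qquad V_{\rm min}=\frac{\lambda}{4(\xi^2+\lambda\gamma)}\,.
\label{eq:vac}
\ee
Inflation can end only if $V_{\rm min}$ is negligible. As in~\cite{GT} we therefore take $\lambda\gamma\ll\xi^2$, and we drop $V_{\rm min}$. Then $u_0=1/(6\xi)$, $Z_0=\txi/\xi$ and
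\be
V=\frac{(1-x)^2+\mu^2(x-z)^2}{4\gamma}\,,\qquad x=\frac u{u_0}\,,\quad z=\frac Z{Z_0}\,,\quad \mu^2=\frac{\gamma\,\txi^2}{\delta\,\xi^2}\,.
\label{eq:V}
\ee
A subscript $0$ will always denote the value at the minimum. Since $V$ is homogeneous of degree two about that point, Euler's identity gives
\be
E^a\partial_aV=2V\,,\qquad E\equiv(u-u_0)\,\partial_u+(Z-Z_0)\,\partial_Z\,.
\label{eq:euler}
\ee
In the coordinates $(u,b)$ the components of this vector are $E^u=u-u_0$ and $E^b=P_0(b-b_0)/P$.

The value $C=1/288$, i.e.\ $\kappa=m=1$, has a simple meaning. By~\eqref{eq:dec}, up to a divergence,
\be
-\frac12(\tilde D_\mu h)^2+\frac{h^2\hat T^2}{288}=-\frac12(\partial h)^2-\frac{h^2}{12}R+\frac{h^2}{12}\cR\,.
\ee
Thus $h$ is an ordinary conformally coupled scalar which feels torsion only through $\cR$ and $\widetilde\cR$. The field space is then the hyperbolic plane, $\dd\ell^2=\dd H^2+\cosh^2(H/\sqrt6)\,\dd\vartheta^2$, where $b=\sinh(\sqrt{2/3}\,\vartheta)$.

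\section{Inflation}
\label{sec:infl}

In a flat FRW background with Hubble rate $\mathcal H$, let a prime denote $\dd/\dd N$, with $\dd N=\mathcal H\,\dd t$. The field equations are
\be
D_N\varphi'^a+(3-\epsilon_1)\left(\varphi'^a+G^{ab}\partial_b\ln V\right)=0\,,\qquad \epsilon_1=\tfrac12G_{ab}\varphi'^a\varphi'^b\,,
\label{eq:eom}
\ee
where $D_N$ is the covariant derivative in field space. In slow roll they reduce to $\varphi'^a=-G^{ab}\partial_b\ln V$. Consider the one-form
\be
\omega\equiv\frac12G_{ab}E^b\dd\varphi^a=\frac34\left[\frac{u-u_0}{uP}\,\dd u+P_0\,\frac{b-b_0}{b^2+m}\,\dd b\right].
\label{eq:omega}
\ee
Equation~\eqref{eq:euler} gives $\omega_a\varphi'^a=-\frac12E^a\partial_a\ln V=-1$. Hence, along every slow-roll trajectory and for every $C$, the number of $e$-folds after horizon exit is
\be
N_\star=\int_{\rm end}^{\star}\omega\,.
\label{eq:line}
\ee
The form $\omega$ contains neither $\gamma$ nor $\delta$. Its exterior derivative is
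\be
\dd\omega=\frac34\,(1-\kappa)\,\frac{P_0(b-b_0)}{P^2(b^2+m)^2}\;\dd u\wedge\dd b\,,
\ee
so it is closed if and only if $C=1/288$. In that case $\omega=\dd\cN$ and $N_\star=\cN_\star-\cN_{\rm end}$, with
\be
\cN=\frac34\left[P_0\ln\frac P{P_0}-u_0\ln\frac u{u_0}\right]+\frac34P_0\left[\frac12\ln\frac{1+b^2}{1+b_0^2}+b_0\left(\arctan b_0-\arctan b\right)\right].
\label{eq:N}
\ee
The trajectories depend on $\delta/\gamma$, but the number of $e$-folds between two points of a trajectory is always the difference of this one function. In terms of $W=P+2iZ$ it reads
\be
\cN=\frac34\left[{\rm Re}\Big(W_0\ln\frac W{W_0}\Big)-u_0\ln\frac u{u_0}\right].
\label{eq:KL}
\ee
This is a hyperbolic counterpart of the relative entropy used as a Lyapunov function in replicator dynamics~\cite{Hofbauer}. A relation free of $\gamma$ and $\delta$ survives even without slow roll. Contracting~\eqref{eq:eom} with $\partial_a\cN$ gives the exact equation
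\be
\cN''+(3-\epsilon_1)(\cN'+1)=\varphi'^a\varphi'^b\nabla_a\nabla_b\cN\,.
\ee

For any other $C$, the only change in the theory is that $G^{bb}$ is multiplied by $1+\Delta$, where
\be
\Delta=\frac{(\kappa-1)\,u}{P(1+b^2)}\,,\qquad |\Delta|\le\frac{|\kappa-1|}{(1+6\xi)(1+b^2)}\quad\text{for }u\le u_0\,.
\label{eq:Delta}
\ee
The results for $C=1/288$ thus apply to every $C$, including $C=0$, when $b\to\infty$ or $\xi\to\infty$.

\subsubsection{Observables}

We use the $\delta N$ formalism at leading order in slow roll~\cite{Sasaki,LR}, under the usual assumption that neighboring trajectories have merged by the end of inflation. Then $\cN_{\rm end}$ is unperturbed, and the derivatives of $N_\star$ are those of $\cN$ at horizon exit. This is the horizon-crossing approximation~\cite{Kim}. It includes the conversion of isocurvature into curvature perturbations on the way to the common final trajectory. With $\Sigma\equiv G^{ab}\partial_a\cN\partial_b\cN$, the general formulas are
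\be
A_s=\frac{V\Sigma}{12\pi^2}\,,\qquad r=\frac8\Sigma\,,\qquad n_s-1=(\ln V\Sigma)'\,,\qquad f_{\rm NL}=\frac56\,\frac{\nabla^a\cN\,\nabla^b\cN\,\nabla_a\nabla_b\cN}{\Sigma^2}\,,
\ee
where $f_{\rm NL}$ is the local non-Gaussianity generated outside the horizon.

From~\eqref{eq:metric} and~\eqref{eq:omega},
\be
\Sigma=\frac3{8P}\left[\frac{(u-u_0)^2}u+\frac{P_0^2(b-b_0)^2}{1+b^2}\right]=\frac38(1+\sigma_1)\,,\qquad
\sigma_j\equiv\frac{u_0^{j+1}}{u^j}-{\rm Re}\,\frac{W_0^{j+1}}{W^j}\,.
\ee
Since $\nabla^a\cN=E^a/2$, the numerator in $f_{\rm NL}$ is $E^a\partial_a\Sigma/4$. Direct differentiation gives $E^a\partial_a\sigma_1=\sigma_2-\sigma_1$. We obtain
\be
A_s=\frac{V(1+\sigma_1)}{32\pi^2}\,,\qquad r=\frac{64}{3(1+\sigma_1)}\,,\qquad f_{\rm NL}=\frac59\,\frac{\sigma_2-\sigma_1}{(1+\sigma_1)^2}\,,
\label{eq:obs}
\ee
and, in the coordinates $(u,b)$,
\be
n_s=1-\frac23\left[uP\,\partial_u\ln V\;\partial_u\ln(V\Sigma)+\frac{1+b^2}P\,\partial_b\ln V\;\partial_b\ln(V\Sigma)\right].
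\label{eq:ns}
\ee
These are elementary functions of the point of horizon exit, which lies on the curve $\cN=N_\star+\cN_{\rm end}$. Neither $r$ nor $f_{\rm NL}$ depends explicitly on $\gamma$ or $\delta$.

The formulas also cover the limits in which one mode is infinitely heavy. The valley is then a straight line through $(u_0,Z_0)$, so $E$ is tangent to it. Then $\cN'=-1$ implies $\Sigma=1/(2\epsilon_1)$, and the single-field power spectrum is recovered.

\subsubsection{Model analysis}

\emph{Heavy pseudoscalar and the fixed point.} For $\delta\to0$ the fields are confined to $z=x$, i.e.\ $b=12\txi u/P$. This is the minimum line of~\cite{GT}, and it can be solved for every $C$. Put $B=\kappa+144\txi^2$ and $Q(u)=1+(1+\kappa)u+Bu^2$. On the line $b^2+m=Q/P^2$, and~\eqref{eq:metric} becomes
\be
\dd\ell^2=\frac{3\,\dd u^2}{2k(u)}\,,\qquad k(u)=\frac{uQ}{1+Bu}=u^2+\frac{u(1+\kappa u)}{1+Bu}\,,\qquad V=\frac{(1-u/u_0)^2}{4\gamma}\,.
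\label{eq:k}
\ee
Thus $u'=4k/[3(u_0-u)]$, and the single-field formulas give
\be
r=\frac{64\,k}{3(u_0-u)^2}\,,\qquad n_s=1-\frac{16\,k}{3(u_0-u)^2}-\frac{4\,\partial_uk}{3(u_0-u)}\,.
\label{eq:heavy}
\ee
Partial fractions give
\be
N_\star=\frac34\left[u_0\ln u-\frac{P_0}2\ln Q+\frac{2J}w\arctan\frac{2Bu+1+\kappa}w\right]_{u_\star}^{u_{\rm end}},
\label{eq:heavyN}
\ee
where $J=Bu_0-1+(1+\kappa)(1-u_0)/2$ and $w^2=4B-(1+\kappa)^2$. The expression is continued analytically when $w^2\le0$.

The fixed point can now be read off from~\eqref{eq:k}, because
\be
0<\frac k{u^2}-1\le\frac{1+\kappa u}{144\,\txi^2u^2}\,.
\ee
As $\txi\to\infty$ the canonical field becomes $\phi=-\sqrt{3/2}\,\ln x$, and
\be
V=\frac1{4\gamma}\left(1-e^{-\sqrt{2/3}\,\phi}\right)^2 .
\ee
This is exactly the Starobinsky model~\cite{Starobinsky}. Both $\xi$ and $C$ have disappeared from the action, so the identification holds to all orders in slow roll. At $N_\star=55.72$, with inflation ending at $r=16$, the leading-order formulas give $(n_s,r)=(0.9654,\,0.0034)$. The numerical fixed point of~\cite{GT} is $(0.9649,\,0.0036)$, and the difference has the size of the next slow-roll order.

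The fixed point is not an upper limit on $n_s$. For example, for $C=0$, $\xi=0.1$, $\txi=5$ and $u_\star=1/60$, Eqs.~\eqref{eq:heavy} and~\eqref{eq:heavyN} give $N_\star\simeq54.8$, $n_s\simeq0.972$ and $r\simeq0.0043$.

\medskip
\emph{Strong Holst coupling at arbitrary mass.} We now send $\txi\to\infty$ with $\xi$, $C$ and $\mu$ fixed. At fixed $x$ and $z>0$ we have $b\propto\txi$, so $m$ drops out of~\eqref{eq:metric} with corrections of order $\txi^{-2}$. In the variables $s=1/z$ and $\rho=x/z$, using $\dd\ln b=\dd\ln z-\dd u/P$, we find
\be
\dd\ell^2=\frac32\left[\frac{\dd s^2}{s^2}+\frac{u_0\,\dd\rho^2}{s\rho}\right],\qquad V=\frac q{4\gamma s^2}\,,\qquad q\equiv(s-\rho)^2+\mu^2(\rho-1)^2\,.
\label{eq:strong}
\ee
This is the Einstein frame of the purely \emph{metric} theory
\be
\mathcal L=\frac\gamma4R^2+\frac\xi2\chi^2R-\frac12(\partial\chi)^2-\frac{\mu^2}{4\gamma}\left(\xi\chi^2-1\right)^2,
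\ee
with $\rho=\xi\chi^2$ and $s=\xi\chi^2+\gamma R$. It is induced gravity with an $R^2$ term, a relative of the models of~\cite{Kaneda,HSY,Gundhi}. The Holst-squared term has turned into a symmetry-breaking potential.

In these variables $E=s(s-1)\partial_s+s(\rho-1)\partial_\rho$. With $\psi(t)=t-1-\ln t$, we therefore have, for every $C$,
\be
\cN=\frac34\left[\psi(s)+u_0\,\psi(\rho)\right],\qquad \Sigma=\frac38\left[(s-1)^2+u_0\,\frac s\rho\,(\rho-1)^2\right].
\label{eq:strongN}
\ee
The slow-roll equations are
\be
s'=\frac43s\left[1-\frac{s(s-\rho)}q\right],\qquad \rho'=\frac{8\xi s\rho}q\left[s-\rho-\mu^2(\rho-1)\right].
\label{eq:flow}
\ee
For $s>1$ they give $\rho'>0$ on the line $\rho=1$, and $s'>0>\rho'$ on the line $\rho=s$. Trajectories therefore never leave the wedge $1\le\rho\le s$, whatever the value of $\mu$.

Inside the wedge $r$ is bounded on both sides. Let
\be
r_\alpha(\cN)=\frac{64}{3\alpha(t-1)^2}\,,\qquad \frac34\,\alpha\,\psi(t)=\cN\,,\quad t>1\,,
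\ee
be the slow-roll prediction of the E-model $\alpha$-attractor~\cite{KLR}, which tends to $12\alpha/\cN^2$ at large $\cN$. Then, for every $\mu$ and every exit point in the wedge,
\be
r_1(\cN_\star)\le r\le r_{1+1/(6\xi)}(\cN_\star)\,.
\label{eq:bounds}
\ee
To prove this, define $f$ by $f(\psi(t))=(t-1)^2$ for $t\ge1$. Its derivative at $\psi(t)$ is $2t$, so $f$ is increasing and convex, and $64/(3r_\alpha)=\alpha f(4\cN/3\alpha)$. For $\rho\ge1$ we have $2\psi(\rho)-(\rho-1)^2/\rho=\rho-1/\rho-2\ln\rho\ge0$. Convexity then gives
\be
f\big(\psi(s)+u_0\psi(\rho)\big)\ge(s-1)^2+2s\,u_0\psi(\rho)\ge\frac83\Sigma\,,
\ee
which is the lower bound. For the upper bound we use $s\ge\rho$ and Jensen's inequality,
\be
\frac83\Sigma\ge f(\psi(s))+u_0f(\psi(\rho))\ge(1+u_0)\,f\!\left(\frac{\psi(s)+u_0\psi(\rho)}{1+u_0}\right).
\ee

Both bounds are sharp. The lower one is attained on $\rho=1$, which is the valley for $\mu\to\infty$ and gives the Starobinsky model. Since $\txi\to\infty$ at fixed $\delta$ sends $\mu$ to infinity, the fixed point of~\cite{GT} is reached for every fixed $\delta$. The upper bound is attained on $\rho=s$, which is the valley for $\mu\to0$ and gives induced-gravity inflation~\cite{Accetta}. In particular, although isocurvature conversion lowers $r$ below $16\epsilon_1$, it cannot lower it below the Starobinsky value.

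It remains to locate the attractor at finite $\mu$. With $v=4\gamma V$, Eqs.~\eqref{eq:flow} read
\be
\frac{z'}z=\frac43\left[\frac{1-x}v-1\right],\qquad \frac{x'}x=\frac{z'}z+\frac{8\xi}v\left[1+\mu^2z-(1+\mu^2)x\right].
\ee
The line $z=0$ is invariant, and on it
\be
x'=\frac xv\left(\frac43x+8\xi\right)\left[1-(1+\mu^2)x\right].
\ee
All $x>0$ are thus attracted to $x_v=1/(1+\mu^2)$. At this point $v=1-x_v$, so the linearized flow has one negative eigenvalue, along $z=0$, and one zero eigenvalue. By the center manifold theorem~\cite{Carr}, there is an invariant curve $x=x_v+O(z)$, differentiable to any prescribed order, which attracts nearby trajectories. For small $z>0$ it lies in the wedge.

On this curve~\eqref{eq:strongN} gives
\be
\cN=\frac{3\alpha}{4z}+O(\ln z)\,,\qquad \Sigma=\frac{3\alpha}{8z^2}+O(1/z)\,,\qquad \alpha=1+u_0x_v\,.
\ee
The identity $\cN'=-1$ then fixes $z'=4z^2/(3\alpha)+O(z^3)$. At fixed $\xi$ and $\mu$, and up to relative corrections of order $\ln N_\star/N_\star$, the predictions are
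\be
n_s=1-\frac2{N_\star}\,,\qquad r=\frac{12\alpha}{N_\star^2}\,,\qquad f_{\rm NL}=\frac5{6N_\star}\,,\qquad A_s=\frac{N_\star^2}{72\pi^2\alpha\,\gamma_{\rm eff}}\,,
\label{eq:attr}
\ee
where
\be
\alpha=1+\frac{\delta\,\xi}{6\,(\gamma\txi^2+\delta\xi^2)}\,,\qquad \gamma_{\rm eff}=\gamma+\delta\,\frac{\xi^2}{\txi^2}\,.
\label{eq:alpha}
\ee
The fixed point is thus the end of a segment $1\le\alpha\le1+1/(6\xi)$, and $\delta$ determines the position along it. On the attractor $2\epsilon_1\Sigma\to1$, so the power spectrum in~\eqref{eq:attr} does not depend on whether the transverse mode is light or heavy.

\medskip
\emph{Large $\xi$.} Let $\xi\to\infty$ with $\txi/\xi$, $C$ and $\mu$ fixed. Then $u_0\to0$ and $P,m\to1$. At given $z$ the potential is smallest at $x=(1+\mu^2z)/(1+\mu^2)$. There the mass of the scalar satisfies
\be
\frac{M^2}{\mathcal H^2}=\frac{3\,G^{uu}\partial_u^2V}V=24\,\xi\,\frac{(1+\mu^2)(1+\mu^2z)}{\mu^2(1-z)^2}\ge24\,\xi\qquad(0\le z<1)\,.
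\ee
The single-field reduction is therefore valid for \emph{every} $\delta$, but the field that survives is the pseudoscalar:
\be
\dd\ell^2=\frac32\,\frac{\dd b^2}{1+b^2}\,,\qquad V=\frac{(1-b/b_0)^2}{4\gamma_{\rm eff}}\,,\qquad b_0=\frac{2\txi}\xi\,.
\ee
This is the pseudoscalaron model of~\cite{Salvio,Karananas,Gialamas}, obtained here without an $\cR\widetilde\cR$ term in the action. Only the second bracket of~\eqref{eq:N} remains, and
\be
r=\frac{64\,(1+b^2)}{3(b_0-b)^2}\,,\qquad n_s=1-\frac83\,\frac{2+b^2+bb_0}{(b_0-b)^2}\,.
\ee
The parameter $\delta$ enters only the amplitude.

Large $\xi$ was considered disfavored in~\cite{GT} because it shortens the plateau in $H$. We see that the length of the plateau is then supplied by $b$, and is controlled by $\txi/\xi$. For $\txi/\xi=50$ and $b_\star=1$ we find $\cN_\star\simeq55.0$, $n_s\simeq0.972$ and $r\simeq0.0044$, within $1\sigma$ of the tilt in~\cite{SPT}. That the pseudoscalaron potential allows such a tilt is known~\cite{He,Gialamas}.

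\medskip
\emph{Light pseudoscalar.} The solution of the strong \textit{CP} problem proposed in~\cite{KSZ1} needs an extremely large $\delta$. For $\delta\to\infty$ with all other couplings fixed, $V$ is independent of $b$, and constant $b$ solves~\eqref{eq:eom} exactly. While the scalar rolls, Eq.~\eqref{eq:heavy} applies with $k=u(1+u)$. This is the model of~\cite{Ghilencea}. Both $\txi$ and $C$ drop out, so the shift of the predictions with $\txi$ found in~\cite{GT} does not survive in this regime.

Once $u$ has settled at $u_0$, the residual potential $(Z-Z_0)^2/(4\delta)$ can drive a second stage of inflation. For any $C$ its length follows from~\eqref{eq:line},
\be
N_2=\frac34P_0\left[\frac12\ln\frac{b^2+m_0}{b_0^2+m_0}+\frac{b_0}{\sqrt{m_0}}\left(\arctan\frac{b_0}{\sqrt{m_0}}-\arctan\frac b{\sqrt{m_0}}\right)\right],
\ee
where $b$ is the frozen value. A start at $b=0$ with $b_0\gg\sqrt{m_0}$ gives $N_2\simeq3\pi\txi/(4\xi\sqrt{m_0})$. A very light pseudoscalar must therefore begin close to $b_0$, or it inflates the Universe again at a very low scale. We have not included the QCD potential or the late-time isocurvature of such a field.

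\section{Summary and Conclusions}
\label{sec:concl}

In the gauge where the coefficient of the Ricci scalar is constant, the potential of Weyl-invariant EC gravity is quadratic in $h^2$ and in the coefficient of the Holst invariant. Euler's identity then turns the number of $e$-folds into the integral of a one-form that is independent of $\gamma$ and $\delta$. When the scalar feels torsion only through the curvature scalars, the form is exact, and the two-field observables are elementary functions of the point of horizon exit.

This answers the two questions left open in~\cite{GT}. The numerical fixed point is the Starobinsky model. At strong Holst coupling and arbitrary pseudoscalar mass it extends to the line of attractors~\eqref{eq:attr}, and $r$ lies between the Starobinsky and induced-gravity values throughout an invariant wedge of initial data. At large $\xi$ the tilt and $r$ are independent of $\delta$, and the tilt can take the higher values favored by CMB and DESI data combined. For a very light pseudoscalar the Holst coupling has no effect on the first stage of inflation.

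The expressions for the observables are of leading order in slow roll and assume that an adiabatic limit is reached. When $C\neq1/288$, $\delta$ is finite and neither nonminimal coupling is large, the line integral~\eqref{eq:line} still holds but depends on the path, and we have no closed form for it. Finally, as in~\cite{GT}, the smallness of the vacuum energy is an input.

\appendix
\section{Mixing $\cR\widetilde\cR$ and several scalars}

Adding $\frac\varepsilon2\cR\widetilde\cR$ to~\eqref{eq:action}, with $\varepsilon^2<\gamma\delta$, leaves the kinetic terms unchanged. The potential at $F=1$ becomes
\be
V=\frac\lambda4h^4+\frac{(1-\xi h^2)^2}{4\gamma}+\frac{\left[Z-\txi h^2-(\varepsilon/\gamma)(1-\xi h^2)\right]^2}{4(\delta-\varepsilon^2/\gamma)}\,.
\ee
This is again quadratic in $(u,Z)$. The values of $u_0$ and $V_{\rm min}$ are those of~\eqref{eq:vac}, while $Z_0=6\txi u_0+(\varepsilon/\gamma)(1-6\xi u_0)$. Whenever $V_{\rm min}$ is negligible, Eq.~\eqref{eq:euler} holds, and so do Eqs.~\eqref{eq:omega}--\eqref{eq:KL} and~\eqref{eq:obs}--\eqref{eq:ns}.

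This includes a second way of removing the vacuum energy. Take $\gamma\to\infty$ with $\lambda>0$, $\varepsilon/\gamma$ and $\delta-\varepsilon^2/\gamma$ fixed. Then $u_0=0$ and $Z_0=\varepsilon/\gamma$. Our formulas then describe the inflaton of~\cite{Karananas} coupled to a Higgs-like scalar with arbitrary $\lambda$, $\xi$ and $\txi$.

Consider finally several scalars $h_i$, each with $C=1/288$, whose quartic and nonminimal couplings depend only on the $u_i=h_i^2/6$. The computation of Sec.~\ref{sec:model} with $P=1+\sum_iu_i$ gives
\be
\dd\ell^2=\frac32\left[\sum_i\frac{\dd u_i^2}{u_i}-\frac{\dd P^2}P+\frac{P\,\dd b^2}{1+b^2}\right]=\frac32\left[\sum_i\frac{\dd u_i^2}{u_i}-{\rm Re}\,\frac{\dd W^2}W\right].
\ee
Suppose that $V$ and its gradient vanish at $(u_{0i},W_0)$. The Euler vector has components $(u_i-u_{0i},\,W-W_0)$. Using $\sum_i\dd u_i={\rm Re}\,\dd W$, we find
\be
\omega=\frac34\,\dd\Big[{\rm Re}(W_0\ln W)-\sum_iu_{0i}\ln u_i\Big].
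\ee
Equations~\eqref{eq:KL} and~\eqref{eq:obs} therefore hold for any number of scalars, with the $u$-terms summed over $i$.

\begin{thebibliography}{99}
\bibitem{Planck} Y.~Akrami \textit{et al.} (Planck), Astron. Astrophys. \textbf{641}, A10 (2020), arXiv:1807.06211.
\bibitem{Balkenhol} L.~Balkenhol \textit{et al.}, arXiv:2512.10613.
\bibitem{SPT} E.~Camphuis \textit{et al.} (SPT-3G), arXiv:2506.20707.
\bibitem{Salvio} A.~Salvio, Phys. Rev. D \textbf{106}, 103510 (2022), arXiv:2207.08830.
\bibitem{He} M.~He, M.~Hong and K.~Mukaida, JCAP \textbf{05} (2024) 107, arXiv:2402.05358; JCAP \textbf{09} (2025) 080, arXiv:2504.16069.
\bibitem{KSZ1} G.~K.~Karananas, M.~Shaposhnikov and S.~Zell, JHEP \textbf{11} (2024) 146, arXiv:2406.11956.
\bibitem{GT} I.~D.~Gialamas and K.~Tamvakis, Phys. Rev. D \textbf{111}, 044007 (2025), arXiv:2410.16364.
\bibitem{KSZ2} G.~K.~Karananas, M.~Shaposhnikov and S.~Zell, arXiv:2507.15927.
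\bibitem{KS} G.~K.~Karananas and M.~Shaposhnikov, arXiv:2511.04732.
\bibitem{Karananas} G.~K.~Karananas, Phys. Lett. B \textbf{862}, 139343 (2025), arXiv:2501.16416.
\bibitem{Gialamas} I.~D.~Gialamas, arXiv:2602.00317.
\bibitem{Lyth} D.~H.~Lyth and A.~Riotto, Phys. Rept. \textbf{314}, 1 (1999), arXiv:hep-ph/9807278.
\bibitem{Kim} S.~A.~Kim and A.~R.~Liddle, arXiv:astro-ph/0608186.
\bibitem{White} J.~White, M.~Minamitsuji and M.~Sasaki, arXiv:1306.6186.
\bibitem{Starobinsky} A.~A.~Starobinsky, Phys. Lett. B \textbf{91}, 99 (1980).
\bibitem{Accetta} F.~S.~Accetta, D.~J.~Zoller and M.~S.~Turner, Phys. Rev. D \textbf{31}, 3046 (1985).
\bibitem{KLR} R.~Kallosh, A.~Linde and D.~Roest, JHEP \textbf{11} (2013) 198, arXiv:1311.0472.
\bibitem{Ghilencea} D.~M.~Ghilencea, JHEP \textbf{10} (2019) 209, arXiv:1906.11572.
\bibitem{Hofbauer} J.~Hofbauer and K.~Sigmund, \textit{Evolutionary Games and Population Dynamics} (Cambridge University Press, 1998).
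\bibitem{Sasaki} M.~Sasaki and E.~D.~Stewart, Prog. Theor. Phys. \textbf{95}, 71 (1996), arXiv:astro-ph/9507001.
\bibitem{LR} D.~H.~Lyth and Y.~Rodr\'iguez, Phys. Rev. Lett. \textbf{95}, 121302 (2005), arXiv:astro-ph/0504045.
\bibitem{Kaneda} S.~Kaneda and S.~V.~Ketov, arXiv:1510.03524.
\bibitem{HSY} M.~He, A.~A.~Starobinsky and J.~Yokoyama, arXiv:1804.00409.
\bibitem{Gundhi} A.~Gundhi and C.~F.~Steinwachs, arXiv:1810.10546.
\bibitem{Carr} J.~Carr, \textit{Applications of Centre Manifold Theory} (Springer, 1981).
\end{thebibliography}

\end{document}
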